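\documentclass[prd,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hb}{\bar H}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\iv}{\mathrm{in}}

\begin{document}

\title{Quantum Evolution of the Polymer Vacuum and the Cosmological Constant in the Flat Isotropic Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quantum evolution of a massless polymer scalar field on the flat isotropic Universe. Barca, Di Antonio, Montani and Patti found that the instantaneous ground state of this field has a constant energy density $\rho_\Lambda$. That state does not solve the Schr\"odinger equation, and the energy density of the actual solutions was left open.

We first define a unitary evolution on the time-dependent polymer lattice, by the nearest-neighbour rule that has the standard continuum limit. The energy density then stays finite on any smooth background, including a Bounce.

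Then we consider backgrounds whose Hubble rate $H$ is comparable to a constant $\Hb$. We prove that the dynamical vacuum has density $\rho_\Lambda+\nu M^2H^2+O(\Hb^4\ln(2+M/\Hb))$ at all times, where $M$ is the polymer mass scale and $\nu>0$ is given by a convergent integral. The density of every regular state approaches that of the vacuum at least as fast as $a^{-2}$.

Finally, we show that in de Sitter space this vacuum is exactly a Cosmological Constant. It provides a self-consistent expanding solution of the polymer Friedmann equation if and only if $\rho_\Lambda$ is smaller than the critical density.
\end{abstract}

\maketitle

\section{Introduction}

Loop Quantum Cosmology replaces the initial singularity with a Bounce \cite{APS}, and Polymer Quantum Mechanics \cite{CVZ} reproduces this effect by placing the volume of the Universe on a lattice. The same quantization can be applied to each Fourier mode of a scalar field \cite{HHS}. The modes become quantum pendula, and their zero-point energy is reduced at high frequency.

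Barca, Di Antonio, Montani and Patti \cite{BDMP} used this fact to derive a Cosmological Constant. With a polymer scale proportional to the squared physical wave number, the sum of the lowest eigenvalues gives a finite density $\rho_\Lambda$ that does not depend on time. They pointed out, however, that the Hamiltonian is time dependent, so that its ground state is not a solution. They left the expectation value in the evolving state as an open problem, to be studied numerically.

The closest earlier treatment of the evolution is due to Seahra, Brown, Hossain and Husain \cite{SBHH}, who computed the power spectrum in de Sitter space. They secure unitarity with Dirichlet conditions at the edge of the Brillouin zone. These conditions exclude the ground state of \cite{BDMP} and make the vacuum energy diverge. The difficulty caused by a time-dependent lattice was identified in \cite{KP,BPV}. Backreaction of polymer matter has been studied for a homogeneous field \cite{HH}. Terms of order $H^2$ and self-consistent de Sitter solutions are known for linear fields with modified dispersion relations, after renormalization \cite{LM}. Those methods rely on mode functions, which are not available for a pendulum.

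In this paper we solve the problem of \cite{BDMP} analytically, for the infinite set of modes and with no subtraction. Once the evolution is defined, we obtain four results.
\begin{itemize}
\item[I.] The energy density stays finite on any smooth background.
\item[II.] If $H$ is comparable to a constant, the dynamical vacuum has density $\rho_\Lambda+\nu M^2H^2$, up to a fourth-order error that is uniform in time.
\item[III.] The density of any regular state, including the one of \cite{BDMP}, converges to that of this vacuum.
\item[IV.] The polymer Friedmann equation sourced by this vacuum has an exact de Sitter solution if and only if $\rho_\Lambda$ is below the critical density.
\end{itemize}

The main obstacle lies at long wavelengths. The top of the pendulum potential rises as $a^4$, which is faster than the volume grows. Any fixed probability left there would make the energy density grow without bound. We prove that this probability decays fast enough.

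The paper is organized as follows. Section \ref{s:model} recalls the model. Section \ref{s:lattice} defines the evolution and the norms we use. Section \ref{s:modes} follows a single mode from the polymer regime to outside the horizon. Section \ref{s:density} sums over the modes and derives Results I--IV, and Section \ref{s:concl} contains the concluding remarks.

\section{Polymer Cosmology and Vacuum Energy}\label{s:model}

\subsection{Cosmological dynamics}

We set $\hbar=c=1$, $\chi=8\pi G$, $V=a^3$ and $H=\dot a/a$. The semiclassical polymer constraint of \cite{BDMP} is
\begin{equation}
-\frac{3\chi}{8\pi^2\mu_0^2}\,V\sin^2(\mu_0P_V)+2\pi^2\rho V=0 .
\end{equation}
With the pressure $P=-\partial(\rho V)/\partial V$, its Hamilton equations give
\begin{equation}\label{Fried}
H^2=\frac{\chi}{3}\rho\Big(1-\frac{\rho}{\rho_\mu}\Big),\qquad
\dot P_V=2\pi^2(\rho+P),\qquad
\rho_\mu=\frac{3\chi}{16\pi^4\mu_0^2}.
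\end{equation}

\subsection{The instantaneous ground state}

A mode of comoving wave number $k$ has physical wave number $p=k/a$ and Hamiltonian
\begin{equation}\label{Hk}
\mathcal H_k=\frac{1-\cos(\lambda\pi_k)}{a^3\lambda^2}+\frac12ak^2\phi_k^2,\qquad
\lambda=\frac{2\alpha\ell_P^{5/2}p^2}{a^{3/2}} .
\end{equation}
Here $\alpha$ is a dimensionless constant and $\phi_k$ takes values in $\lambda\mathbb Z$. In terms of the angle $\theta=\lambda\pi_k$ and of $n=-i\partial_\theta$, acting on $2\pi$-periodic functions,
\begin{equation}\label{h}
\mathcal H_k=p\,h,\qquad h=\frac{\ep}{2}n^2+\frac{1-\cos\theta}{\ep},\qquad
\ep=\Big(\frac pM\Big)^5,\qquad M=\frac{(2\alpha)^{-2/5}}{\ell_P}.
\end{equation}
The coupling $g$ of \cite{BDMP} is $\ep/4$.

Let $e_0(\ep)<e_1(\ep)$ be the two lowest eigenvalues of $h$, and let $\Omega$ be the positive normalized ground state. A constant trial function gives $e_0\le1/\ep$. For $\ep\to0$ the Mathieu asymptotics give $e_0\to1/2$ and $e_1\to3/2$ \cite{DLMF}. For $\ep\to\infty$ we have $(e_1-e_0)/\ep\to1/2$. By continuity,
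\begin{equation}\label{gap}
e_1-e_0\ge \text{const}\cdot(1+\ep)\qquad\text{for all }\ep>0 .
\end{equation}

A product of normalized states $\Psi_{\mathbf k}$ has energy density
\begin{equation}\label{rho}
\rho=\int\frac{d^3k}{(2\pi a)^3}E_{\mathbf k},\qquad E_{\mathbf k}=p\av{\Psi_{\mathbf k},h\Psi_{\mathbf k}} .
\end{equation}
Its minimum is the constant found in \cite{BDMP},
\begin{equation}
\rho_\Lambda=\frac1{2\pi^2}\int_0^\infty p^3e_0\,dp=\frac{I_M}{16\pi^2\alpha^{8/5}\ell_P^4},
\end{equation}
where the value $I_M\simeq2.776$ is reported.

\section{Polymer Quantum Mechanics on a Time-Dependent Lattice}\label{s:lattice}

\subsection{The Schr\"odinger equation}

The spacing $\lambda\propto a^{-7/2}$ changes with time, and this obstructs the evolution on the full polymer Hilbert space \cite{KP,BPV}. A differentiable curve $\psi(t)$ in that space is supported on one countable set $Z$ of field values. If $\lambda$ is strictly monotonic, then for all but countably many $t$ the sets $Z$, $Z+\lambda$ and $Z-\lambda$ are disjoint. The equation $i\dot\psi=\mathcal H_k\psi$ then forces $\psi=0$. The model therefore needs a rule that identifies the lattices at different times.

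We identify them by holding fixed the variable
\begin{equation}
y=\frac2\lambda\tan\frac\theta2,\qquad \Psi(\theta)=\Big(\frac{dy}{d\theta}\Big)^{1/2}\psi(y).
\end{equation}
This maps every lattice unitarily onto the same space $L^2(\mathbb R,dy)$, where
\begin{equation}\label{Hy}
\mathcal H_k=\frac{y^2}{2a^3(1+\lambda^2y^2/4)}+\frac12ak^2\phi_k^2,\qquad
\phi_k=i\Big(1+\frac{\lambda^2y^2}{4}\Big)\partial_y+\frac{i\lambda^2y}{4}.
\end{equation}
The spectrum and the ground state are those of \eqref{Hk}, and $\lambda=0$ gives the standard Hamiltonian. The commutator $[\phi_k,y]=i(1+\lambda^2y^2/4)$ is that of the Generalized Uncertainty Principle \cite{KMM}; see \cite{DBS} for deformed commutators of Fourier modes in inflation.

We now impose $i\dot\psi=\mathcal H_k\psi$. At fixed $y$ one has $\dot\theta=(\dot\lambda/\lambda)\sin\theta$, so the equation becomes
\begin{equation}\label{Sch}
i\dot\Psi=K\Psi,\qquad K=p\,h-bHD,\qquad D=\frac12(n\sin\theta+\sin\theta\,n),\qquad b=\frac72 .
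\end{equation}
The last term is a lattice version of the dilation term familiar from moving walls \cite{walls}. Any identification by a flow on the circle produces such a term, with some function $v(\theta)$ in place of $\sin\theta$. Parity requires $v$ to be odd, and the standard limit requires $v'(0)=1$. Then $\sin\theta$ is the only choice that couples nearest neighbours only.

To solve \eqref{Sch}, put $\Psi=e^{iA(1-\cos\theta)}\Phi$ with $A=bH/(p\ep)$. This gives
\begin{equation}\label{gauge}
i\dot\Phi=p\ep\Big(\frac{n^2}{2}+W\Big)\Phi,\qquad
W=\Big(\frac1{\ep^2}+\frac{\dot A}{p\ep}\Big)(1-\cos\theta)-\frac{A^2}{2}\sin^2\theta .
\end{equation}
The potential $W$ is smooth and bounded, so the Dyson series converges in every Sobolev space. Hence \eqref{Sch} has a unique unitary propagator $U(t,t')$ for any smooth $a(t)>0$. Below we compute with smooth solutions, and the estimates extend by density.

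\subsection{Norms adapted to the polymer coupling}

For integer $m$ we define
\begin{equation}
R=1+\frac{h}{1+\ep},\qquad \|\Psi\|_m=\|R^{m/2}\Psi\| .
\end{equation}
We say that an operator $O$ has \emph{order} $r$ if $\|O\Psi\|_m\lesssim\|\Psi\|_{m+r}$ for every $m$. The symbol $\lesssim$ denotes an inequality up to a constant that does not depend on $\ep$.

For $\ep\ge1$ these norms are uniformly equivalent to the Sobolev norms. For $\ep\le1$ we introduce
\begin{equation}
\xi_1=\sqrt\ep\,n,\qquad \xi_2=\frac{\sin\theta}{\sqrt\ep},\qquad \xi_3=\frac{1-\cos\theta}{\sqrt\ep}.
\end{equation}
Then $2h=\sum_i\xi_i^2$, $2D=\xi_1\xi_2+\xi_2\xi_1$, and
\begin{equation}\label{alg}
i[\xi_1,\xi_2]=1-\sqrt\ep\,\xi_3,\qquad i[\xi_1,\xi_3]=\sqrt\ep\,\xi_2,\qquad[\xi_2,\xi_3]=0 .
\end{equation}

Each $\xi_i$ has order 1, and each smooth function of $\theta$ has order 0. To see this we follow Nelson \cite{Nelson}. Let $|\Psi|_m$ be the sum of $\|O\Psi\|$ over all products $O$ of at most $m$ factors $\xi_i$. If $O$ has $m\ge1$ factors, the terms of $[h,O]$ have at most $m+1$, and
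\[
\sum_i\|\xi_iO\Psi\|^2=2\av{O\Psi,Oh\Psi}+2\av{O\Psi,[h,O]\Psi}
\lesssim|\Psi|_{m+1}\big(|h\Psi|_{m-1}+|\Psi|_m\big).
\]
In the first term we moved one factor of $O$ to the left. Induction from $m=0,1$ gives $|\Psi|_m\lesssim\|\Psi\|_m$, and the reverse inequality follows by expanding $R^m$. This proves the claim for $m\ge0$, and duality gives it for $m<0$.

\paragraph*{Growth of the norms.} A direct computation gives
\begin{equation}\label{Dh}
i[D,h]=-\ep\,n\cos\theta\,n+\frac{\sin^2\theta}{\ep}-\frac\ep4\cos\theta .
\end{equation}
Thus $\partial_tR+i[K,R]$ is $H$ times an operator of order 2. Differentiating $\av{R^m}$ term by term, we obtain
\begin{equation}\label{crude}
\|U(t,t')\Psi\|_m\le\exp\Big(C_m\Big|\int_{t'}^t|H|\,dt''\Big|\Big)\|\Psi\|_m,\qquad m\ge0 .
\end{equation}
Each norm is taken with the value of $\ep$ at the corresponding time.

\paragraph*{The ground state.} Let $\Pi$ project on $\Omega$, and let $S=(h-e_0)^{-1}(1-\Pi)$. By \eqref{gap}, $(1+\ep)S$ has order $-2$. With $\partial=\ep\,\partial_\ep$, perturbation theory gives
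\[
\partial\Omega=-S(\partial h)\Omega,\qquad
\partial S=-S\,\partial(h-e_0)\,S+S^2(\partial h)\Pi+\Pi(\partial h)S^2 .
\]
All the operators $\partial^lh/(1+\ep)$ have order 2. By induction, every $\partial^l\Omega$ is bounded in every norm, and every $(1+\ep)\partial^lS$ has order $-2$.

\section{Evolution of the Fourier Modes}\label{s:modes}

We describe the background by a scale $\Hb>0$ and by constants $c_l$, $c_-$, $c_+$. The two conditions we use are
\begin{subequations}\label{B}
\begin{gather}
|H|\le\Hb,\qquad \Big|\frac{d^lH}{dt^l}\Big|\le c_l\Hb^{l+1}\quad(l\ge1),\label{B1}\\
H\ge c_-\Hb>0,\qquad \Hb\le c_+M .\label{B2}
\end{gather}
\end{subequations}
Constants may depend on $c_l$ and $c_\pm$. Unless stated otherwise they do not depend on $k$, $t$ or $\Hb$. We do not assume that $c_+$ is small.

\subsection{The adiabatic regime}\label{s:adiab}

We assume \eqref{B1} and work in a region where the parameter
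\begin{equation}
\eta=\frac{\Hb}{p(1+\ep)}
\end{equation}
is bounded by a fixed constant. We use the superadiabatic expansion \cite{Berry,Nenciu}, keeping track of its uniformity in $\ep$.

Let $\mathcal B=i\partial_t+bHD$, and define recursively
\begin{equation}
\Psi_0=\Omega,\qquad z_j=\av{\Omega,\mathcal B\Psi_j},\qquad
\Psi_{j+1}=\frac Sp\Big(\mathcal B\Psi_j-\sum_{l=0}^jz_l\Psi_{j-l}\Big).
\end{equation}
The bracket is orthogonal to $\Omega$. The bounds on $\Omega$ and $S$ give, by induction, $\|\partial_t^l\Psi_j\|_m\lesssim\Hb^l\eta^j$ and $|\partial_t^lz_j|\lesssim\Hb^{l+1}\eta^j$. Hence $\tilde\Psi=\sum_{j\le N}\Psi_j$ satisfies
\[
(i\partial_t-K)\tilde\Psi=\Big(\sum_{j\le N}z_j-pe_0\Big)\tilde\Psi+O(\Hb\eta^N)
\]
in every norm. We divide $\tilde\Psi$ by its norm, which is at least 1. For a unit vector, the component of $(i\partial_t-K)\Psi$ along $\Psi$ is real, so a time-dependent phase removes it. The resulting unit vector $\Psi^{(N)}$ obeys
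\begin{equation}\label{res}
\|(i\partial_t-K)\Psi^{(N)}\|_m\lesssim\Hb\eta^N,\qquad
\|\Psi^{(N)}-e^{i\varphi}\Omega\|_m\lesssim\eta ,
\end{equation}
for some real $\varphi(t)$.

The first correction is $\Psi_1=-i(H/p)SY$, where
\begin{equation}\label{Y}
Y=5\ep\,\partial_\ep\Omega+\frac72\Big(\sin\theta\,\partial_\theta+\frac12\cos\theta\Big)\Omega,\qquad
w(\ep)\equiv\av{Y,SY}.
\end{equation}
Since $\Psi_1$ is imaginary and $\Psi_2$ is real, the energy has no term of third order. For $N\ge3$,
\begin{equation}\label{Ead}
E=pe_0+\frac{H^2}{p}w(\ep)+O\big(p(1+\ep)\eta^4\big).
\end{equation}

We have $0\le w\lesssim1/(1+\ep)$. For large $\ep$, $\Omega$ is constant up to $O(\ep^{-2})$, so $Y\to\frac74\cos\theta/\sqrt{2\pi}$ and $\ep w\to49/16$. Therefore
\begin{equation}\label{nu}
\nu\equiv\frac1{2\pi^2M^2}\int_0^\infty p\,w\,dp=\frac1{10\pi^2}\int_0^\infty\ep^{-3/5}w(\ep)\,d\ep
\end{equation}
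is a finite, positive number. As a check, the harmonic approximation of \eqref{Y} gives $w=1/4$. This is the familiar term $H^2/4p$ of the ordinary massless field.

\paragraph*{The in-vacuum.} Let \eqref{B} hold for all real $t$. For $t'\le t$ we have $\eta(t')\le\eta(t)\,a(t')/a(t)$. Choose $N>C_m$ and $N\ge3$. The Duhamel formula, with \eqref{crude} and \eqref{res}, gives
\[
\|U(t,t_0)\Psi^{(N)}(t_0)-\Psi^{(N)}(t)\|_m
\lesssim\int_{t_0}^t\Big(\frac{a(t)}{a(t')}\Big)^{C_m}\eta(t')^N\,\Hb\,dt'\lesssim\eta(t)^N .
\]
The integral converges as $t_0\to-\infty$. Thus $U(t,t_0)\Psi^{(N)}(t_0)$ tends to an exact solution $\Psi^\iv$, with
\begin{equation}\label{in}
\|\Psi^\iv-\Psi^{(N)}\|_m\lesssim\eta^N .
\end{equation}
Up to a constant phase, it is the only normalized solution with $|\av{\Omega,\Psi}|\to1$ as $t\to-\infty$. Indeed, the overlap of two such solutions is conserved, and its modulus tends to 1. In particular $\Psi^\iv$ does not depend on $N$ or $m$. By \eqref{in}, it satisfies \eqref{Ead} and the second bound in \eqref{res}.

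\subsection{Modes above the polymer scale}

For $p\ge M$ the bound \eqref{crude} can be improved. Under \eqref{B}, the quantities in \eqref{gauge} satisfy $A=O(\ep^{-1})$, $W=O(\ep^{-2})$ and $\dot W=O(\Hb\ep^{-2})$, together with all their $\theta$-derivatives.

Put $\tilde R=C+n^2/2+W$, with $C$ large. Then $\av{\Phi,\tilde R^m\Phi}$ is equivalent to $\|\Psi\|_m^2$. Since $\tilde R$ commutes with the generator in \eqref{gauge}, the logarithmic derivative of this quantity is $O(\Hb\ep^{-2})$. Its integral over the whole period in which $\ep\ge1$ is bounded. Hence
\begin{equation}\label{UV}
\|U(t,t')\Psi\|_m\lesssim\|\Psi\|_m\qquad\text{if } t'\le t \text{ and } p(t)\ge M .
\end{equation}

\subsection{Modes outside the horizon}\label{s:IR}

We use the time $x=\ln a$, and a star denotes values at an initial time $x_*$. Suppose that $H>0$, $\ep_*\le1$, and
\begin{equation}\label{hyp}
\zeta\equiv\frac pH\le\bar\zeta\equiv\zeta_0\,e^{-(x-x_*)}\qquad(x\ge x_*),
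\end{equation}
where $\zeta_0$ is a small absolute constant, fixed below. We will show that every solution obeys
\begin{equation}\label{IR}
E(x)\lesssim p_*\,\|\Psi(x_*)\|_9^2\;e^{x-x_*},
\end{equation}
with an absolute constant. This is the growth rate of the gradient energy of an ordinary frozen mode. By homogeneity we may take $\|\Psi\|=1$.

\paragraph*{Energy balance.} The equation reads $i\partial_x\Psi=(\zeta h-bD)\Psi$. By \eqref{Dh}, the Heisenberg derivative of $\ep h$ is $\ep G$, where
\begin{equation}\label{G}
G=-\ep\,n(5-b\cos\theta)n-\frac b\ep\sin^2\theta+\frac b4\ep\cos\theta\ \le\ \ep .
\end{equation}
Since $p/\ep\propto e^{4x}$, we have $dE/dx=4E+p\av G$, that is,
\[
\frac{dE}{dx}=p\Big\langle\frac\ep2\,n(7\cos\theta-6)n
+\frac{1-\cos\theta}{\ep}\big[4-b(1+\cos\theta)\big]+\frac b4\ep\cos\theta\Big\rangle .
\]
The square bracket is at most 1 if $\cos\theta\ge-1/7$, and at most 4 everywhere. Let $\mathcal P$ be the probability that $\cos\theta<-1/7$. Then
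\begin{equation}\label{bal}
\frac{dE}{dx}\le E+\frac{6p}{\ep}\,\mathcal P+p\ep .
\end{equation}
It remains to show that $\mathcal P$ decays faster than $e^{-3x}$.

\paragraph*{A bound on high moments.} Let $Z=\av{(\ep h)^9}$, so that
\[
\frac{dZ}{dx}=\ep^9\sum_{j=0}^8\av{h^j\Psi,Gh^{8-j}\Psi}.
\]
By \eqref{G}, the term $j=4$ is at most $\ep\av{h^8}$. Consecutive terms differ by $\av{h^j\Psi,[h,G]h^{7-j}\Psi}$. We write
\[
G=-\tfrac32\xi_1^2-b\sqrt\ep\,\xi_1\xi_3\xi_1-b\,\xi_2^2+\tfrac b4\ep\cos\theta .
\]
Then \eqref{alg} shows that $[h,G]=O_2+\sqrt\ep\,O_3+\ep\,O_4$, with $O_r$ of order $r$. Each difference is therefore $\lesssim\|\Psi\|_8^2+\ep\|\Psi\|_9^2$.

For $\ep\le1$, $h$ is bounded below by a positive constant, so $\|\Psi\|_m^2$ is equivalent to $\av{h^m}$. Using $\av{h^8}\le\av{h^9}^{8/9}$, we find $dZ/dx\lesssim\ep(Z^{8/9}+Z)$. Since $\int_{x_*}^\infty\ep\,dx=\ep_*/5$, this gives $Z^{1/9}\lesssim Z_*^{1/9}+\ep_*$, or
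\begin{equation}
\ep^9\|\Psi(x)\|_9^2\lesssim\mathcal M\equiv\ep_*^9\|\Psi(x_*)\|_9^2 .
\end{equation}

Let $s=\theta-\pi$ and $I=\{|s|\le\pi/2\}$. On $I$ we have $\sqrt\ep\,\xi_3\ge1$, so
\begin{equation}\label{loc}
\int_I|\partial_s^j\Psi|^2ds\le\ep^{9-2j}\,\|\xi_3^{9-j}\xi_1^j\Psi\|^2\lesssim\ep^{-2j}\mathcal M,\qquad j\le8 .
\end{equation}

\paragraph*{Removing the potential.} From now on a prime denotes $\partial_s$, and $\sigma=\zeta\ep$. On $I$ we put $\Psi=e^{i\Theta}f$, where $\Theta(x_*,s)=0$ and
\[
\partial_x\Theta+\frac\sigma2\Theta'^2+b\sin s\,\Theta'+\frac\zeta\ep(1+\cos s)=0 .
\]
The function $u=\ep\Theta'$ must solve the damped Burgers equation
\begin{equation}\label{Burg}
\partial_xu+Xu'+(5+b\cos s)u=\zeta\sin s,\qquad X=b\sin s+\zeta u ,
\end{equation}
with $u(x_*)=0$. Its characteristics leave $I$ at both ends, so no boundary condition is needed. Along them we get $|u|\le\zeta_0/5$. The derivative obeys
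\[
(\partial_x+X\partial_s)u'+(5+2b\cos s+\zeta u')u'=\zeta\cos s+bu\sin s .
\]
For small $\zeta_0$, a continuity argument gives $|u'|\lesssim\zeta_0$. Thus no shock forms, and the solution is smooth for all $x\ge x_*$.

For $l\ge2$ the equation for $u^{(l)}$ has damping coefficient $5+(l+1)X'\ge4$, and a source built from lower derivatives. By induction, $|u^{(l)}|\lesssim\zeta_0$ for $l\le8$. Moreover $u$ is odd, so
\begin{equation}\label{X}
X=b\sin s\,\big(1+O(\zeta_0^2)\big),\qquad X'=b\cos s+O(\zeta_0^2).
\end{equation}

Each derivative of $e^{i\Theta}$ costs at most a factor $\ep^{-1}$. Hence the functions $f_j=\partial_s^jf$ also satisfy \eqref{loc}. They obey
\begin{equation}\label{fj}
\partial_xf_j+Xf_j'+\Big(j+\frac12\Big)X'f_j=\frac{i\sigma}{2}f_j''+\sum_{l<j}c_{jl}f_l ,\qquad j\le7,
\end{equation}
with bounded coefficients $c_{jl}$. The large potential no longer appears.

\paragraph*{Escape from the top of the potential.} The flow $X$ points away from $s=0$, and it damps derivatives there. We exploit this as in the red-shift and radial-point estimates for wave equations \cite{DR,Vasy}. Let $\tau=\tan(s/2)$ and $0<\delta\le1/10$, and define
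\[
\kappa=\max(|\tau|,\delta)^{-20/21}-1,\qquad
Q_j=\int_I\kappa|f_j|^2ds,\qquad F_j=-\int_I\kappa'X|f_j|^2ds\ge0 .
\]
The weight $\kappa$ vanishes at the ends of $I$. It has a positive lower bound on $\cos s\ge1/7$, so $\mathcal P\lesssim Q_0$. Integrating \eqref{fj} by parts,
\begin{equation}\label{Qid}
\frac{dQ_j}{dx}=-F_j-2j\!\int_I\!\kappa X'|f_j|^2+\sigma\!\int_I\!\kappa'\,\mathrm{Im}(\bar f_jf_{j+1})
+2\,\mathrm{Re}\sum_{l<j}\int_I\!\kappa\,c_{jl}\bar f_jf_l .
\end{equation}
We estimate the terms as follows. Here $C$ does not depend on $\delta$, and $\zeta_0$ is small.
\begin{itemize}
\item On the support of $\kappa'$ we have $|X|\ge\delta$. The third term is therefore at most $F_j/100+C_\delta\sigma^2F_{j+1}$.
\item For $|\tau|>\delta$ we have $-\kappa'\sin s\ge\frac{20}{21}\kappa$. By \eqref{X}, $-\kappa'X\ge\frac{10}3(1-C\zeta_0^2)\kappa$ and $X'\ge-C\zeta_0^2$. So $-0.98F_j$ and the second term together give a decay rate of at least $3.2$ in this region.
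\item For $|\tau|<\delta$ and $j\ge1$, the second term gives a decay rate $2jX'\ge6$.
\item For $|\tau|<\delta$ and $j=0$, the Sobolev inequality on $|\tau|\le1/2$ gives $\int_{|\tau|<\delta}\kappa|f|^2\le C\delta^{1/21}(Q_0+Q_1)$.
\end{itemize}
Hence, for $1\le j\le7$,
\begin{align*}
\frac{dQ_0}{dx}&\le-3.2\,Q_0-\frac{F_0}{100}+C\delta^{1/21}(Q_0+Q_1)+C_\delta\sigma^2F_1,\\
\frac{dQ_j}{dx}&\le-3.2\,Q_j-\frac{F_j}{100}+C\sum_{l<j}\sqrt{Q_jQ_l}+C_\delta\sigma^2F_{j+1}.
\end{align*}

We add these inequalities with non-increasing weights:
\[
L=\sum_{j=0}^7\omega_jQ_j,\qquad\omega_0=1,\qquad\omega_j=\omega\,(\Gamma\bar\zeta\ep)^{2(j-1)}\quad(j\ge1).
\]
The constants are chosen in the following order.
\begin{enumerate}
\item Take $\omega$ so small that $C\omega\sqrt{Q_0Q_1}\le C\sqrt\omega\,L\le L/30$.
\item Take $\delta$ so small that $C\delta^{1/21}(1+1/\omega)\le1/30$.
\item Take $\Gamma^2=100\,C_\delta$.
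\item Take $\zeta_0$ so small that $100\,C_\delta\zeta_0^2\le\omega$, and that the cross terms with $j\ge2$, which are $O(\Gamma\zeta_0)L$, add up to at most $L/30$.
\end{enumerate}
For $j\le6$, the term $\omega_jC_\delta\sigma^2F_{j+1}$ is then absorbed by $-\omega_{j+1}F_{j+1}/100$. The term with $F_8$ is bounded by \eqref{loc}. We are left with
\[
\frac{dL}{dx}+3.1\,L\lesssim(\bar\zeta\ep)^{14}\ep^{-16}\mathcal M\lesssim\ep_*^{-2}\mathcal M\,e^{-4(x-x_*)} .
\]
By \eqref{loc} we also have $L(x_*)\lesssim\ep_*^{-2}\mathcal M$. It follows that
\begin{equation}
\mathcal P(x)\lesssim\ep_*^7\,\|\Psi(x_*)\|_9^2\,e^{-3.1(x-x_*)} .
\end{equation}
The source terms in \eqref{bal} are thus $\lesssim p_*\|\Psi(x_*)\|_9^2\,e^{0.9(x-x_*)}$. Integrating \eqref{bal} proves \eqref{IR}.

Under \eqref{B}, the assumptions of this subsection hold from any time at which
\begin{equation}\label{pc}
p\le p_c\equiv\min(\zeta_0c_-,\,1/c_+)\,\Hb .
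\end{equation}

\section{Vacuum Energy Density of the Evolving Field}\label{s:density}

We call a product state \emph{regular} at a given time if there are phases $\varphi_{\mathbf k}$ such that
\begin{equation}\label{reg}
\|\Psi_{\mathbf k}-e^{i\varphi_{\mathbf k}}\Omega\|_9\le\text{const}\cdot(1+p/M)^{-5}\qquad\text{for all }\mathbf k .
\end{equation}
This class contains the ground state of \cite{BDMP}. It also contains any excitation of a bounded range of wave numbers that is bounded in $\|\cdot\|_9$. We will use the inequality
\begin{equation}\label{exc}
0\le E_{\mathbf k}-pe_0\le p(1+\ep)\,\|\Psi_{\mathbf k}-e^{i\varphi}\Omega\|_1^2 ,
\end{equation}
which holds for any $\varphi$. It shows that every regular state has finite density.

\subsection{Arbitrary backgrounds}

Let \eqref{B1} hold on an interval of length $T/\Hb$ starting at $t_0$. The sign of $H$ is arbitrary, and here the constants may depend on $T$. On this interval $\eta$ changes by a bounded factor, and
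\[
\|U(t,t_0)\Omega(t_0)-e^{i\varphi}\Omega(t)\|_9\lesssim\eta
\]
for a suitable phase. For $\eta(t_0)\le1$ this follows from \eqref{res} with $N=1$ and the Duhamel formula. For $\eta(t_0)>1$ it follows directly from \eqref{crude}.

Since $\eta=O(p^{-6})$ at large $p$, this bound and \eqref{crude} preserve \eqref{reg}. For a field prepared in the ground state, \eqref{exc} gives $\rho-\rho_\Lambda\lesssim\Hb^2\int_0^\infty p\,dp/(1+\ep)$. Every smooth background satisfies \eqref{B1} on a compact interval, so we have the following.

\paragraph*{Result I.} \emph{On any smooth background a regular state stays regular, and its energy density is finite and at least $\rho_\Lambda$. If the field starts in the instantaneous ground state, and \eqref{B1} holds for a time $T/\Hb$, then during that time}
\begin{equation}
0\le\rho(t)-\rho_\Lambda\le C_TM^2\Hb^2 .
\end{equation}

\subsection{The energy density of the in-vacuum}

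Let \eqref{B} hold for all $t$. For $p\ge p_c$ the parameter $\eta$ is bounded, so $\Psi^\iv$ satisfies \eqref{Ead} and $\|\Psi^\iv\|_9\lesssim1$. For $p\le p_c$ we apply \eqref{IR} from the time at which $p=p_c$, and obtain
\begin{equation}\label{EinIR}
E^\iv\lesssim\Hb^2/p .
\end{equation}
Subtracting the integrands of $\rho_\Lambda$ and of $\nu M^2H^2$ from \eqref{rho},
\[
|\rho^\iv-\rho_\Lambda-\nu M^2H^2|\lesssim
\int_0^{p_c}(\Hb^2p+p^3)\,dp+\Hb^4\int_{p_c}^\infty\frac{dp}{p(1+\ep)^3}.
\]
Both integrals are elementary to bound.

\paragraph*{Result II.} \emph{If \eqref{B} holds for all $t$, the in-vacuum exists and is unique up to phases. At every time,}
\begin{equation}\label{main}
\big|\rho^\iv(t)-\rho_\Lambda-\nu M^2H(t)^2\big|\le C\,\Hb^4\ln\Big(2+\frac M\Hb\Big),
\end{equation}
\emph{where $\nu>0$ is given by \eqref{nu} and $C$ depends only on $c_l$ and $c_\pm$.}

\subsection{Loss of memory of the initial state}

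Suppose now that \eqref{B} holds only from some time on, and that the state was regular at some earlier time. By Result I it is still regular when \eqref{B} sets in. We define a comparison background by interpolating smoothly, over a time $1/\Hb$, between the given $H$ and the constant $\Hb$ in the past. It satisfies \eqref{B} for all $t$, with adjusted $c_l$, and it agrees with the given background after some $t_1$. Let $\Psi^\iv$ be its in-vacuum.

In this subsection we set $M=a(t_1)=1$, and the constants may depend on the background and on the state. For $k\ge p_c$, put $\Delta_{\mathbf k}=\Psi_{\mathbf k}-\Psi_k^\iv$. We choose the constant phase of $\Psi_k^\iv$ so that $\|\Delta_{\mathbf k}(t_1)\|_9\lesssim(1+k)^{-5}$, which is possible by \eqref{reg}, \eqref{res} and \eqref{in}.

The vector $\Delta_{\mathbf k}$ solves \eqref{Sch}. We apply \eqref{UV} while $p\ge1$, and \eqref{crude} during the fixed number of e-folds between $p=1$ and $p=p_c$. This gives
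\[
\|\Delta_{\mathbf k}(t)\|_9\lesssim(1+k)^{-5}\qquad\text{as long as }p\ge p_c .
\]
At a time $t\ge t_1$ the modes fall into three groups.
\begin{itemize}
\item For $k\ge ap_c$, the Cauchy--Schwarz inequality for the positive form $h-e_0$ gives
\[
|E_{\mathbf k}-E_k^\iv|\lesssim p(1+\ep)\big(\eta\|\Delta_{\mathbf k}\|_1+\|\Delta_{\mathbf k}\|_1^2\big)\lesssim k^{-5}+a^{-6}k^{-4}.
\]
These modes contribute $O(a^{-5})$ to $\rho-\rho^\iv$.
\item For $p_c\le k\le ap_c$, the bound \eqref{IR} shows that $\Delta_{\mathbf k}$ has energy $\lesssim(1+k)^{-10}a/k$. With \eqref{EinIR} and the Cauchy--Schwarz inequality, $|E_{\mathbf k}-E_k^\iv|\lesssim(1+k)^{-5}a/k$. These modes contribute $O(a^{-2})$.
\item For $k\le p_c$, we apply \eqref{IR} from $t_1$ and get $E_{\mathbf k}\lesssim ka$, while $E_k^\iv\lesssim a/k$. These modes also contribute $O(a^{-2})$.
\end{itemize}

\paragraph*{Result III.} \emph{If \eqref{B} holds from some time on, every regular state satisfies}
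\begin{equation}
\rho(t)=\rho^\iv(t)+O\big(a(t)^{-2}\big)\qquad(t\to\infty).
\end{equation}
\emph{The earlier history is arbitrary, provided it is smooth. In particular it may contain a contraction and a Bounce.}

\subsection{Cosmological dynamics with the evolving field}

For constant $H$, equation \eqref{Sch} becomes $-iHp\,\partial_p\Psi=(ph-bHD)\Psi$, which does not contain $k$. By uniqueness of the in-vacuum, the energy of a mode is a function $E_H(p)$ of $p$ alone. Therefore
\begin{equation}
\rho_{\rm dS}(H)=\frac1{2\pi^2}\int_0^\infty p^2E_H(p)\,dp
\end{equation}
does not depend on time, and $P=-\rho_{\rm dS}$. The integral is finite for every $H>0$ by Result II. It is strictly larger than $\rho_\Lambda$, because the second term of \eqref{Ead} is positive and dominates the error at large $p$.

The function $\rho_{\rm dS}$ is continuous. Indeed, up to a phase, the limit defining $\Psi^\iv(p)$ is uniform for $H$ in a compact subset of $(0,\infty)$. Each approximant depends continuously on $H$ in $\|\cdot\|_1$, by \eqref{gauge}. So $E_H(p)$ is continuous in $H$, and \eqref{Ead} and \eqref{EinIR} allow dominated convergence. At $H=0$, \eqref{main} gives
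\begin{equation}\label{small}
\rho_{\rm dS}(H)=\rho_\Lambda+\nu M^2H^2+O\big(H^4\ln(M/H)\big).
\end{equation}

Since $\rho+P=0$, the second equation in \eqref{Fried} holds with constant $P_V$. The first one holds at the zeros of
\[
\mathcal F(H)=\frac\chi3\,\rho_{\rm dS}(H)\Big(1-\frac{\rho_{\rm dS}(H)}{\rho_\mu}\Big)-H^2 .
\]
If $\rho_\Lambda<\rho_\mu$, then $\mathcal F(0)>0$, while $\mathcal F<0$ for $H^2>\chi\rho_\mu/12$. A positive zero therefore exists. Conversely, any solution with $H\ne0$ needs $\rho<\rho_\mu$, and $\rho\ge\rho_\Lambda$ in every state.

Finally, each zero satisfies $H^2\le\chi(\rho_\mu-\rho_\Lambda)/3$. When $\rho_\mu$ decreases to $\rho_\Lambda$, we may thus insert \eqref{small} into $\mathcal F=0$ and solve for $H^2$.

\paragraph*{Result IV.} \emph{In de Sitter space the in-vacuum is exactly a Cosmological Constant, for every $H>0$. The coupled equations \eqref{Fried} and \eqref{Sch} have an expanding de Sitter solution if and only if $\rho_\Lambda<\rho_\mu$. As $\rho_\mu\to\rho_\Lambda^+$ at fixed $M$, every such solution with the field in the in-vacuum satisfies}
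\begin{equation}\label{tune}
H^2=\frac{\chi\,(\rho_\mu-\rho_\Lambda)}{3+\chi\nu M^2}\,\big(1+o(1)\big).
\end{equation}

The limit $\rho_\mu\to\rho_\Lambda^+$ is the fine-tuned regime considered in \cite{BDMP}. The instantaneous ground state would give \eqref{tune} with $\nu=0$. The quantum evolution thus changes the expansion rate at leading order, however small that rate is.

\section{Concluding remarks}\label{s:concl}

We have shown that the Cosmological Constant found in \cite{BDMP} survives the quantum evolution. On backgrounds whose Hubble rate is comparable to a constant, it is the leading term of the energy density of an exact solution. The first correction is $\nu M^2H^2$, the error is uniform in time, and the densities of all regular states converge to the same function. In de Sitter space the density is exactly constant, and the vacuum can itself sustain the expansion.

Three limitations should be kept in mind. First, the model needs a rule to identify the lattices at different times. We used the nearest-neighbour one. The value of $\rho_\Lambda$ does not depend on this rule, but $\nu$ may, and we have not treated other choices. Second, the estimates that are uniform in time require $H$ to be bounded below, and Result I alone covers the other cases. Third, Result III is proved on a prescribed background, so the stability of the self-consistent solution under backreaction remains open.

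These results do not explain the observed value of the Cosmological Constant. By \eqref{tune}, the quantum evolution divides $H^2$ only by the finite factor $1+\chi\nu M^2/3$. For a Planckian polymer scale, a small expansion rate still requires $\rho_\mu$ to be tuned close to $\rho_\Lambda$.

\end{document}
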